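\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\M{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nm}{Nm}

\title[Families with many periodic curves]{A short proof of the invariance of families with many periodic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhong proved that a family of plane curves in which the periodic curves of a regular polynomial endomorphism are Zariski dense is invariant under an iterate, and that this iterate preserves the degree of a generic member. We give a short and elementary proof. A Newton polygon computation at infinity bounds the degrees along the cycle of a periodic curve. A count of preimages then shows that the closure of all the cycles involved has dimension at most one, and the theorem follows.
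\end{abstract}

\maketitle

\section{Introduction}

The Dynamical Manin--Mumford Conjecture predicts which subvarieties contain a Zariski dense set of preperiodic points of a polarized endomorphism. In its first form \cite{Zha06}, these were expected to be the preperiodic subvarieties. Commuting maps give further examples, and the formulation of \cite{GT21} allows for them. The known cases include split maps of $(\P^1)^n$ \cite{GNY18,GNY19,MSW23} and, under a condition at infinity, regular polynomial endomorphisms of the plane \cite{DFR23}.

\subsection{The Relative Setting}
DeMarco and Mavraki \cite{DM24} extended the conjecture to maps and subvarieties that move with a parameter. Zhong \cite{Zho25} obtained a weak form of their conjecture for a fixed regular polynomial endomorphism and a moving plane curve. It is deduced from the main result of that paper, an invariance theorem for families of curves. Our purpose is to prove this invariance theorem by simpler means.

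\subsection{Main Result}
We work over $\C$. A \textbf{regular polynomial endomorphism} of degree $d$ is an endomorphism $F$ of $\P^2$ with $F^*H_\infty=dH_\infty$, where $H_\infty=\P^2\setminus\A^2$. Let $\M_D$ be the projective space of effective divisors of degree $D$ on $\P^2$. Subvarieties are closed and may be reducible. As in \cite{Zho25}, for a possibly reducible curve $C$ and for $Z\subseteq\M_D$, the notation $[C]\in Z$ means that $C$ is the support of a member of $Z$. A \textbf{periodic curve} is an irreducible curve $C$ with $F^n(C)=C$ for some $n\ge1$. (Reducible periodic curves are treated in Section~\ref{sect: reducible}.)

\begin{thm}[{\cite[Theorem 1.3]{Zho25}}]\label{thm: main}
Let $F$ be a regular polynomial endomorphism of degree $d\ge2$. Let $Z\subseteq\M_D$ be a subvariety in which the divisors supported on a periodic curve are Zariski dense. Then there is $N\ge1$ such that:
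\begin{enumerate}
\item $\deg F^N(C)=\deg C$ for a generic curve $C$ with $[C]\in Z$;
\item $[F^N(C)]\in Z$ for every curve $C$ with $[C]\in Z$.
\end{enumerate}
\end{thm}

Our proof uses only Puiseux's theorem, B\'ezout's theorem and basic facts about finite morphisms. It shows in addition that $\dim Z\le1$.

\subsection{Relation to Earlier Work}
The only earlier proof that we know is the one in \cite{Zho25}. It separates the curves by repeated blow-ups at infinity. It then applies a version of Xie's existence and uniqueness lemma for invariant formal curves \cite[Lemma 5.11]{Xie23}, which rests on non-archimedean analytic dynamics. With this lemma it parametrizes one-dimensional invariant subfamilies of $Z$, and it assembles them by Zorn's lemma.

Here we need only an upper bound for the degrees in a cycle. Such a bound can be proved one branch at a time, and an inequality between intersection numbers (Lemma~\ref{lem: noncritical}) takes the place of Xie's lemma. The parametrization and the assembly are both replaced by a count of the components of $F^{-1}(C)$ (Proposition~\ref{prop: count}).

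Several ideas are taken from earlier work. Studying periodic curves through their branches at infinity, away from the superattracting cycles, is the method of \cite{Xie23}. From \cite{Zho25} we keep the use of B\'ezout's theorem to find the order at which infinitely many curves separate, the passage to the closure of the union of their cycles, and the self-map obtained by normalizing the push-forward of divisors. The action on Puiseux series at a superattracting point at infinity, including the base change used below, is studied in depth by Dujardin, Favre and Ruggiero \cite{DFR25}. The function $\psi$ in Lemma~\ref{lem: newton} is the action on monomial valuations familiar from \cite{FJ07}. A related use of slopes of branches, for the Dynamical Mordell--Lang problem, appears in \cite{YZ26}. No result of these papers is used in our proof.

\section{Outline of the Paper}

Section~\ref{sect: prelim} contains two local lemmas on the order of contact of a periodic branch with a totally invariant curve. The first applies away from the critical cycles on that curve. The second reduces the remaining case to the first.

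Section~\ref{sect: proof} proves Theorem~\ref{thm: main}. By the local lemmas, the cycles of the periodic curves in $Z$ have bounded degree. Their closure $Y$ in a space of divisors then carries a surjective self-map induced by $F$. We show that $\dim Y\le1$. Every positive-dimensional component of $Z$ is therefore a component of $Y$, and so it is periodic.

Section~\ref{sect: reducible} is a supplement on reducible periodic curves. The proof of Theorem~\ref{thm: main} does not depend on it.

\section{Preliminaries}\label{sect: prelim}

Let $E$ be a smooth curve in a smooth complex surface. A \textbf{branch} is an irreducible germ of analytic curve, not contained in $E$, at a point of $E$ called its \textbf{center}. We write $m(b)=(b\cdot E)$ for the local intersection number of a branch $b$ with $E$.

Let $\Phi$ be a holomorphic map from a neighborhood of $E$ to the surface, with $\Phi^*E=dE$. Composing an injective parametrization of $b$ with $\Phi$ gives a possibly non-injective parametrization of a branch $\Phi(b)$, along which an equation of $E$ vanishes to order $d\,m(b)$. Hence
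\begin{equation}\label{eq: growth}
m(\Phi(b))\le d\,m(b).
\end{equation}
A cycle of $\Phi|_E$ is \textbf{critical} if it contains a critical point of $\Phi|_E$. If $\Phi|_E$ is a nonconstant rational function, only finitely many points lie on critical cycles.

\begin{lem}\label{lem: noncritical}
Let $b$ be a periodic branch whose center does not lie on a critical cycle. Then $m(\Phi^j(b))=m(b)$ for all $j\ge0$.
\end{lem}

\begin{proof}
Let $p$ be the center of $b$, and let $h$ be a reduced equation of $\Phi(b)$. Then $h\circ\Phi$ is divisible by a reduced equation of $b$. Since $\Phi|_E$ is a local isomorphism at $p$,
\[
m(b)\le\ord_p\bigl((h\circ\Phi)|_E\bigr)=\ord_{\Phi(p)}(h|_E)=m(\Phi(b)).
\]
The same inequality holds at every step of the cycle, so all these inequalities are equalities.
\end{proof}

In $\C^2$ with coordinates $(s,u)$ we take $E=\{s=0\}$. The branches with $m=1$ are then the \textbf{graphs} $\{u=\beta(s)\}$ of convergent power series.

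\begin{lem}\label{lem: newton}
Let $\Phi(s,u)=(s^d\varepsilon(s,u),\,Q(s,u))$ be a holomorphic germ fixing the origin, with $\varepsilon(0,0)=1$ and $\ord_uQ(0,u)\le d$. Let $\gamma_i=\{u=\beta_i(s)\}$, $i\ge0$, be periodic graphs through the origin. Suppose that, for some $r\ge1$, the series $\beta_i$ agree modulo $s^r$ and have pairwise distinct coefficients of $s^r$. Then there is $N\ge1$ such that, for all but finitely many $i$, all the branches $\Phi^{Nj}(\gamma_i)$, $j\ge0$, are graphs.
\end{lem}

\begin{proof}
Let $N$ be the period of $\gamma_0$. The hypotheses are preserved when we replace $(\Phi,d)$ by $(\Phi^N,d^N)$ and the coordinate $u$ by $u-\beta_0(s)$. We may thus assume that $\gamma_0=\{u=0\}$ is fixed. Then $u$ divides $Q$, and $\beta_i=w_is^r+O(s^{r+1})$ with the $w_i$ pairwise distinct.

Write $Q=\sum q_{kl}s^ku^l$, and for $x>0$ put
\[
\psi(x)=\frac1d\min\{k+lx:\ q_{kl}\ne0\},\qquad
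g_x(w)=\sum_{k+lx=d\psi(x)}q_{kl}w^l.
\]
Only exponents $l\ge1$ occur. So $\psi$ is positive and strictly increasing, and $g_x$ is a nonconstant polynomial with $g_x(0)=0$. The Newton polygon of $Q$ has finitely many edges, so $g_x$ is a monomial for all but finitely many $x$. Also $\psi(x)\le x$, because $q_{0l}\ne0$ for some $l\le d$.

\emph{We claim that $\psi(r)=r$.} For $w\ne0$, say that an arc $t\mapsto(s(t),u(t))$ has type $(x,w)$ if, for some integer $e\ge1$,
\[
s(t)=t^e(1+O(t)),\qquad u(t)=wt^{ex}(1+O(t)).
\]
The slope $x=\ord_tu/\ord_ts$ depends only on the branch traced by the arc. Substitution shows that $\Phi$ sends an arc of type $(x,w)$ to an arc of type $(\psi(x),g_x(w))$, provided that $g_x(w)\ne0$.

Suppose that $\psi(r)<r$. Then the sequence $r_j=\psi^j(r)$ is strictly decreasing, so there is $J\ge1$ such that $g_{r_j}$ is a monomial for all $j\ge J$. Choose $i$ such that $w_i$ is not a root of the nonconstant polynomial $g_{r_{J-1}}\circ\dots\circ g_{r_0}$. Then no term of the infinite sequence
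\[
w_i,\quad g_{r_0}(w_i),\quad g_{r_1}(g_{r_0}(w_i)),\quad\dots
\]
is zero. Hence $\Phi^j(\gamma_i)$ has slope $r_j$ for every $j$. This contradicts the periodicity of $\gamma_i$, and the claim follows.

By the claim, $Q(s,s^rw)=s^{dr}(g_r(w)+O(s))$. Put $\sigma(s,w)=(s,s^rw)$. The map
\[
\widehat\Phi(s,w)=\left(s^d\varepsilon(s,s^rw),\ \frac{Q(s,s^rw)}{s^{dr}\,\varepsilon(s,s^rw)^r}\right)
\]
is holomorphic near the whole line $\{s=0\}$, restricts to $g_r$ on it, and satisfies $\sigma\circ\widehat\Phi=\Phi\circ\sigma$. Since $\sigma$ is injective off this line, the graph $\widehat\gamma_i=\{w=\beta_i(s)/s^r\}$ is periodic under $\widehat\Phi$. Its center is $w_i$, which lies on a critical cycle of $g_r$ for only finitely many $i$. For every other $i$, Lemma~\ref{lem: noncritical} shows that all the $\widehat\Phi^j(\widehat\gamma_i)$ are graphs. So are their images $\Phi^j(\gamma_i)$ under $\sigma$.
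\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sect: proof}

The degree need not be constant along a cycle of curves \cite[Example 1.9]{Zho25}. We first show that it is uniformly bounded.

\begin{prop}\label{prop: bound}
Let $F$ be a regular polynomial endomorphism of degree $d\ge2$. For every $D$ there is $D'$ such that $\deg F^j(C)\le D'$ for all $j\ge0$ and all periodic curves $C$ of degree at most $D$.
\end{prop}

\begin{proof}
We take $E=H_\infty$ and may assume that $C\ne H_\infty$. Let $B(C)$ be the set of branches of $C$ along $H_\infty$, so that $\deg C=\sum_{b\in B(C)}m(b)$. The map $F$ sends $B(C)$ onto $B(F(C))$, since it induces a surjection between the normalizations and $F^{-1}(H_\infty)=H_\infty$. Hence the branches of a periodic curve are periodic, and
\[
\deg F^j(C)\le\sum_{b\in B(C)}M(b),\qquad\text{where } M(b)=\max_{k\ge0}m(F^k(b)).
\]
The sum has at most $D$ terms. So if the proposition fails, there are pairwise distinct periodic curves $C_i$ of degree at most $D$ and branches $b_i\in B(C_i)$ with $M(b_i)\to\infty$. We are free to pass to a subsequence and, by \eqref{eq: growth}, to an iterate of $F$.

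By Lemma~\ref{lem: noncritical}, the center of $b_i$ lies on a critical cycle of $F|_{H_\infty}$ as soon as $M(b_i)>D$. We may therefore assume that all the $b_i$ have the same center $p$, and that $F(p)=p$. In local coordinates $(z,u)$ at $p$ with $H_\infty=\{z=0\}$, we have
\[
F(z,u)=(z^d\varepsilon_0(z,u),\,Q_0(z,u)),
\]
where $\varepsilon_0(0,0)=1$ after rescaling $z$. Moreover $\ord_uQ_0(0,u)\le d$, because $F|_{H_\infty}$ has degree $d$. Put $n=D!$ and
\[
\pi(s,u)=(s^n,u),\qquad \Phi(s,u)=\bigl(s^d\varepsilon_0(s^n,u)^{1/n},\ Q_0(s^n,u)\bigr),
\]
where the root equals $1$ at the origin. Then $\pi\circ\Phi=F\circ\pi$.

By Puiseux's theorem, $b_i$ has an injective parametrization $t\mapsto(t^{m_i},\alpha_i(t))$, where $m_i=m(b_i)\le D$ divides $n$. Thus $\pi^{-1}(b_i)$ is the union of the graphs $u=\alpha_i(\zeta s^{n/m_i})$ with $\zeta^{m_i}=1$. An iterate of $\Phi$ maps this finite set of graphs into itself, so one of them is periodic. Call it $\gamma_i=\{u=\beta_i(s)\}$.

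Let $i'\ne i$, and let $h$ be a local equation of $C_{i'}$ at $p$. Since $h(s^n,\beta_{i'}(s))=0$, the series $\beta_i-\beta_{i'}$ divides $h(s^n,\beta_i(s))$. B\'ezout's theorem gives
\[
\ord_s(\beta_i-\beta_{i'})\le\ord_sh(s^n,\beta_i(s))=\frac n{m_i}\,(b_i\cdot C_{i'})\le nD^2 .
\]
So there is a least $r$ for which the $\beta_i$ take infinitely many values modulo $s^{r+1}$, and $r\ge1$ because $\beta_i(0)=0$. Along a subsequence, the $\beta_i$ agree modulo $s^r$ and have pairwise distinct coefficients of $s^r$.

Lemma~\ref{lem: newton} now gives $N$ such that, for all large $i$ and all $j$, the branch $F^{Nj}(b_i)$ is the image of a graph under $\pi$. Thus $m(F^{Nj}(b_i))\le n$. By \eqref{eq: growth} we get $M(b_i)\le nd^N$ for all large $i$, a contradiction.
\end{proof}

The second step holds for all endomorphisms of $\P^2$.

\begin{prop}\label{prop: count}
Let $F$ be an endomorphism of $\P^2$ of degree $d\ge2$. Let $\mathcal C$ be a union of cycles of periodic curves whose degrees all divide an integer $L\ge1$. Let $Y\subseteq\M_L$ be the Zariski closure of the set of divisors
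\[
\langle C\rangle=\frac L{\deg C}\,C,\qquad C\in\mathcal C.
\]
Then there is a surjective morphism $G:Y\to Y$ with $\Supp G(\Delta)=F(\Supp\Delta)$ for all $\Delta\in Y$. Moreover $\dim Y\le1$.
\end{prop}

\begin{proof}
Lift $F$ to a homogeneous map $\widetilde F:\C^3\to\C^3$, which is finite and flat of degree $d^3$. The norm of a nonzero form $P$ of degree $L$ is
\[
\Nm(P)(y)=\prod_{\widetilde F(x)=y}P(x),
\]
with preimages counted with multiplicity. It is a form of degree $d^2L$ whose zero set in $\P^2$ is $F(\{P=0\})$. As it is the determinant of multiplication by $P$, its coefficients are forms of degree $d^3$ in those of $P$. So it defines a morphism $\nu:\M_L\to\M_{d^2L}$ with $\nu^*\cO(1)=\cO(d^3)$. The map $P\mapsto P^{d^2}$ defines a closed embedding $\iota:\M_L\to\M_{d^2L}$ with $\iota^*\cO(1)=\cO(d^2)$.

A divisor with irreducible support is determined by its support and its degree. Hence $\nu\langle C\rangle=\iota\langle F(C)\rangle$ for $C\in\mathcal C$, and taking closures gives $\nu(Y)=\iota(Y)$. Then $G=\iota^{-1}\circ\nu|_Y$ is the required morphism, and
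\begin{equation}\label{eq: polarized}
G^*\cO_Y(1)\text{ is numerically equivalent to }\cO_Y(d).
\end{equation}

Let $W$ be an irreducible component of $Y$, of dimension $e$. Being surjective, $G$ permutes the components of $Y$. After replacing $(F,G,d)$ by some $(F^N,G^N,d^N)$, we may assume that $G(W)=W$. Taking top self-intersections on $W$ in \eqref{eq: polarized} shows that $G|_W$ has degree $d^e$.

For each $\delta$ dividing $L$, the divisors whose support is irreducible of degree $\delta$ form a locally closed subset of $\M_L$. For one value of $\delta$, this subset meets $W$ in a dense set, hence in a dense open set $U$. A generic $\Delta\in U$ has $d^e$ distinct preimages under $G|_W$, all lying in $U$. Their supports are $d^e$ distinct irreducible curves of degree $\delta$. They are contained in $F^{-1}(\Supp\Delta)$, a curve of degree at most $d\delta$. Therefore
\begin{equation}\label{eq: count}
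d^e\delta\le d\delta,
\end{equation}
that is, $e\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\mathcal C$ be the union of the cycles of the periodic curves $C$ with $[C]\in Z$. By Proposition~\ref{prop: bound}, there is a common multiple $L$ of $D$ and of the degrees of all curves in $\mathcal C$. Take $Y$ and $G$ from Proposition~\ref{prop: count}. Multiplication by $L/D$ embeds $\M_D$ in $\M_L$ without changing supports, and by the density hypothesis it identifies $Z$ with a subvariety of $Y$. In particular $\dim Z\le1$.

An irreducible component of $Z$ is either a point $\langle C\rangle$ with $C$ periodic, or a curve, in which case it is a component of $Y$. In both cases it is periodic under $G$. Choose $N$ such that $G^N$ maps every component of $Z$ onto itself. Since $\Supp G^N(\Delta)=F^N(\Supp\Delta)$, assertion (2) follows. On each component of $Z$, the degree of the support is constant on a dense open subset $U$, and (1) holds on the dense open subset $U\cap G^{-N}(U)$.
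\end{proof}

\section{Reducible Periodic Curves}\label{sect: reducible}

The arguments of \cite[Section 4]{Zho25} concern irreducible periodic curves, but the statement of Theorem~\ref{thm: main} also makes sense for reducible ones. It then contains a case of the Dynamical Manin--Mumford Conjecture for split maps: take $F=(f_1(x),f_2(y))$ and the divisors $\{x=a\}+\{y=b\}$, with $(a,b)$ on a given curve. For completeness, we deduce this version from Section~\ref{sect: proof} and the following known result.

\begin{thm}[{\cite{GNY18,GNY19,MSW23}}]\label{thm: split}
Let $f_1,\dots,f_k\in\C(x)$ have the same degree $d\ge2$. Suppose that they are all equal, or that none is a Latt\`es map. Then every irreducible subvariety of $(\P^1)^k$ with a Zariski dense set of preperiodic points of $f_1\times\dots\times f_k$ is preperiodic.
\end{thm}

In this form the result comes from \cite[Section 2]{GNY18} and \cite[Theorem 1.1]{GNY19}. They reduce it to the Manin--Mumford theorem on a torus or on a power of an elliptic curve. Under our hypothesis an iterate of the lifted map acts on the Lie algebra by a scalar, so torsion cosets are preperiodic.

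\begin{cor}
Assertions (1) and (2) of Theorem~\ref{thm: main} remain true if periodic curves are allowed to be reducible.
\end{cor}

\begin{proof}
We may assume that $Z$ is irreducible, and we pass to iterates freely. The components of a periodic curve are periodic. So $Z$ is the image, under addition of divisors, of an irreducible subvariety $V\subseteq\M_{\delta_1}\times\dots\times\M_{\delta_k}$ in which tuples of reduced irreducible periodic curves are dense. By Section~\ref{sect: proof}, each projection $W_i$ of $V$ is a point or a curve, and it carries a self-map $G_i$ that acts as $F$ on supports. We discard the factors that are points, so each $G_i$ has degree $d$. As in the proof of Theorem~\ref{thm: main}, it suffices to show that $V$ is periodic under $\prod G_i$. Since periodic points are dense in $V$, it is enough to show that $V$ is preperiodic.

Put $f=F|_{H_\infty}$. The curve $I_i=\{(\Delta,q)\in W_i\times H_\infty:q\in\Supp\Delta\}$ is mapped into itself by $G_i\times f$. It projects onto $H_\infty$, because $W_i$ meets every hyperplane of $\M_{\delta_i}$. There are two cases.

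(a) Some component of $I_i$ dominates both factors. Then one such component $\Gamma_i$ is periodic, and we may assume that it is invariant.

(b) No component does. Then the generic members of $W_i$ meet $H_\infty$ in a fixed finite set $A\neq\emptyset$, and the members containing $H_\infty$ form a finite set $B\ne\emptyset$. Clearly $G_i^{-1}(B)=B$. Equality holds in \eqref{eq: count}, so the preimage under $F$ of a generic member of $W_i$ is a union of generic members. Hence $f^{-1}(A)=A$. Thus both $f$ and the lift of $G_i$ to the normalization of $W_i$ have a critical cycle. It follows that this normalization is $\P^1$ and that neither map is a Latt\`es map.

If a finite equivariant morphism maps one irreducible subvariety onto another, then each of the properties ``preperiodic'' and ``has dense preperiodic points'' holds for both or for neither. We may therefore replace $W_i$ by $\Gamma_i$ and then by $H_\infty$ in case (a), and by its normalization in case (b). If case (b) never occurs, all the resulting maps equal $f$. Otherwise none of them is a Latt\`es map. Theorem~\ref{thm: split} completes the proof.
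\end{proof}

\end{document}
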